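\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bvci}{\textsc{Bipartite Vertex Cover Interdiction}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\XP}{\ensuremath{\mathsf{XP}}\xspace}
\newcommand{\W}[1]{\ensuremath{\mathsf{W}[#1]}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\title{Short Proofs for Vertex Cover Interdiction in Bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertex cover interdiction problem asks whether at most $t$ vertices, chosen
from a prescribed subset of a graph, can meet every vertex cover of size at most
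$k$. Ito, Kakimura, Kamiyama, Kobayashi, and Okamoto recently determined its
complexity in bipartite graphs. It is \NP-complete, and it is fixed-parameter
tractable in $k$. When the parameter is the excess $\ell$ of $k$ over the minimum
vertex cover size, it is \W{1}-hard and in \XP, because minimal solutions have at
most $2(\ell+1)$ vertices. We give simpler proofs of all these statements. The
\NP-hardness follows from a single swap in a vertex cover. The size bound follows
by uncrossing two vertex covers, without matchings or duality. One search tree
gives both algorithmic results, and the \W{1}-hardness comes down to the fact
that two sets of total size at most $2p$ have at most $p$ common elements and
form at most $p^2$ pairs.
\end{abstract}

\section{Introduction}

An instance of the vertex cover interdiction problem consists of a graph
$G=(V,E)$, a set $B\subseteq V$, and integers $t$ and $k$. A solution is a set of
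at most $t$ vertices of $B$ that meets every vertex cover of size at most $k$.
For example, let $G$ be the path $v_1v_2\cdots v_6$, let $B=\{v_2,v_5\}$, and let
$t=2$. For $k=3$, the set $B$ is a solution, but neither of its vertices suffices
alone. For $k=4$ there is no solution, since the vertex cover
$\{v_1,v_3,v_4,v_6\}$ misses $B$.

In general graphs the problem is $\Sigma_2^p$-complete, as shown by Gr\"une and
Wulf~\cite{GW25}. Ito, Kakimura, Kamiyama, Kobayashi, and Okamoto~\cite{IKKKO26}
settled the bipartite case. We collect their main results in one statement, where
$\mu(G)$ is the minimum size of a vertex cover of $G$ and $\ell=k-\mu(G)$.

\begin{theorem}[Ito et al.~\cite{IKKKO26}]\label{thm:main}
The following hold for vertex cover interdiction in bipartite graphs.
\begin{enumerate}
\item[\textup{(a)}] The problem is \NP-complete, and it is \W{2}-hard when
parameterized by $t$.
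\item[\textup{(b)}] If $\ell\ge0$, then every inclusion-wise minimal set that
meets all vertex covers of size at most $k$ has at most $2(\ell+1)$ vertices.
\item[\textup{(c)}] The problem can be solved in $|V|^{O(\ell+1)}$ time for
$\ell\ge0$, and thus in polynomial time for $k=\mu(G)$. It is also
fixed-parameter tractable when parameterized by $k$.
\item[\textup{(d)}] The problem is \W{1}-hard when parameterized by $\ell$.
\end{enumerate}
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{thm:main} more simply. We use
no result of~\cite{IKKKO26}, and the arguments change as follows.

For (a), the original reduction attaches pendant vertices and bounds the size of
a vertex cover from below by counting over disjoint gadgets. Ours needs neither
step. One side of the graph is a vertex cover that is too large by one, and each
set that is not hit allows a swap that saves one vertex.

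For (b), the original proof applies the min-max theorem for $b$-matchings,
chooses a dual certificate closest to a maximum matching, and compares degrees by
exchanging edges. We work with the vertex covers themselves. Each vertex of a
minimal solution is witnessed by a cover, and merging the witnesses for one side
of the graph produces a strictly smaller cover at every step.

For (c), one search tree with at most $(k+1)^{2\ell+2}$ nodes takes the place of
an enumeration algorithm and a separate kernelization.

For (d), the original reduction selects the vertices and the edges of a clique,
and a chain of inequalities ending in a quadratic one shows that they fit
together. We select the vertices twice instead. The quantity to be maximized is
then a sum of two terms, each with an evident upper bound.

The reduction for (a) in~\cite{IKKKO26} only triples the number of vertices,
which also yields an inapproximability bound. We recover it with the same
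parameters in Appendix~\ref{sec:linear}. We do not revisit the further results of
that paper, namely the almost-linear running time for $\ell=0$, the quadratic
kernel, the parameter $|V\setminus B|$, and the hardness for non-bipartite
graphs.

\paragraph*{Related Results}
Polynomial-time solvability for $\ell=0$ also follows from the work of Bentz et
al.~\cite{BCPRW12}, as noted in~\cite{IKKKO26}. A companion of (b) with $\ell=0$
is known in kernelization: in a bipartite graph, a minimal set meeting all
maximum independent sets has at most two vertices. Bougeret, Jansen, and
Sau~\cite[Lemma~5.2]{BJS20} give a proof by alternating paths.

Our tools are standard. The two operations on vertex covers in
Section~\ref{sec:uncross} are those underlying the Dulmage--Mendelsohn
decomposition~\cite{DM58}. Uncrossing has been used to find small certificates in
constrained submodular minimization by Goemans and Ramakrishnan~\cite{GR95} and
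by N\"agele, Sudakov, and Zenklusen~\cite{NSZ19}. The argument closest to our
proof of (b) is Mizutani's~\cite[Lemma~3.1]{Miz26}, which gives an abstract bound
of the same kind for families that include the sublevel sets of a submodular
function. Our search tree is the usual one for hitting sets of bounded size
(see~\cite{CFK15}). In the proof of (d), we borrow from~\cite{IKKKO26} the
pendant vertices and the use of a three-edge path to detect that both of its ends
are selected.

\section{Preliminaries}

Graphs are finite, simple, and undirected. For a graph $G=(V,E)$ and
$X\subseteq V$, we write $N_G(X)$ for the set of vertices outside $X$ that have a
neighbor in $X$, and $N_G[X]=N_G(X)\cup X$. A \emph{vertex cover} contains an end
of every edge; equivalently, its complement is an independent set. The family of
vertex covers of size at most $k$ is denoted by $\cC(G,k)$.

A set \emph{avoids} $X$ if it is disjoint from $X$. We call $X$ a \emph{hitting
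set} of a family if no member of the family avoids $X$. Minimality always refers
to inclusion. We study the following problem.

\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Problem:} \bvci\\
\textbf{Input:} A bipartite graph $G=(V,E)$, integers $t,k\ge0$, and a set
$B\subseteq V$\\
\textbf{Question:} Does $\cC(G,k)$ have a hitting set $X\subseteq B$ with
$|X|\le t$?
\end{minipage}}
\end{center}

We rely on three textbook facts. First, a minimum vertex cover of a bipartite
graph can be computed in polynomial time~\cite{Sch03}. Second, \textsc{Hitting
Set}, which asks whether a non-empty family $\cS$ of subsets of a set $B$ has a
hitting set of size at most $t$, is \NP-hard, and \W{2}-hard when parameterized
by $t$~\cite{Kar72,DF99}. Third, \textsc{Clique}, which asks whether a graph has
$p$ pairwise adjacent vertices, is \W{1}-hard when parameterized by
$p$~\cite{DF99}.

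\section{NP-Completeness of \bvci}\label{sec:np}

We begin with membership in \NP, in a form that will also serve the algorithm.

\begin{proposition}\label{prop:test}
Given a bipartite graph $G=(V,E)$, an integer $k$, and $X\subseteq V$, one can in
polynomial time find a member of $\cC(G,k)$ that avoids $X$, or conclude that $X$
is a hitting set of $\cC(G,k)$. In particular, \bvci belongs to \NP.
\end{proposition}

\begin{proof}
If $X$ contains both ends of an edge, then no vertex cover avoids $X$. Otherwise,
the vertex covers avoiding $X$ are exactly the unions of $N_G(X)$ with a vertex
cover of $G-N_G[X]$. We compute a smallest one and compare its size with $k$.
\end{proof}

The hardness follows from a reduction that leaves the solutions unchanged.

\begin{theorem}\label{thm:np}
Given a non-empty family $\cS$ of subsets of a set $B$, one can construct in
polynomial time a bipartite graph $G$ with $B\subseteq V(G)$ and an integer
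$k\ge0$ such that a set $X\subseteq B$ is a hitting set of $\cS$ if and only if
it is a hitting set of $\cC(G,k)$.
\end{theorem}

\begin{proof}
For each $S\in\cS$, take a set $R_S$ of $|S|+1$ new vertices and join each of
them to every element of $S$. Let $R$ be the set of all new vertices. This
defines a bipartite graph $G$ with sides $B$ and $R$. Put $k=|R|-1$.

If $X$ meets every $S\in\cS$, then every vertex of $R$ has a neighbor in $X$, so
a vertex cover avoiding $X$ contains all $k+1$ vertices of $R$. If $X$ misses
some $S\in\cS$, then $(R\setminus R_S)\cup S$ is a vertex cover of size $k$ that
avoids $X$.
\end{proof}

Keeping the same $t$, we obtain Theorem~\ref{thm:main}(a).

\begin{corollary}
\bvci is \NP-complete, and it is \W{2}-hard when parameterized by $t$.
\end{corollary}

\section{Bipartite Near-Minimum Vertex Cover Interdiction}

We now turn to the parameter $\ell=k-\mu(G)$. Section~\ref{sec:uncross} bounds
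the size of minimal hitting sets, Section~\ref{sec:algo} derives the algorithm,
and Section~\ref{sec:w1} proves the \W{1}-hardness.

\subsection{Uncrossing}\label{sec:uncross}

Let $G$ be a bipartite graph with sides $V_1$ and $V_2$. For vertex covers $C$
and $D$, define
\begin{align*}
C\wedge D&=(C\cap D\cap V_1)\cup\bigl((C\cup D)\cap V_2\bigr),\\
C\vee D&=\bigl((C\cup D)\cap V_1\bigr)\cup(C\cap D\cap V_2).
\end{align*}
Both sets are vertex covers: if one end of an edge lies outside $C\cup D$, then
the other end lies in $C\cap D$. Counting on each side separately gives
\begin{equation}\label{eq:modular}
|C\wedge D|+|C\vee D|=|C|+|D|.
\end{equation}
The next theorem implies Theorem~\ref{thm:main}(b).

\begin{theorem}\label{thm:bound}
If $\ell=k-\mu(G)\ge0$, then every minimal hitting set $X$ of $\cC(G,k)$ has at
most $\ell+1$ vertices in each of $V_1$ and $V_2$.
\end{theorem}

\begin{proof}
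By symmetry it suffices to treat $V_1$. Let $X\cap V_1=\{x_1,\dots,x_m\}$, where
we may assume $m\ge1$. By minimality, for each $i$ there is $C_i\in\cC(G,k)$ with
$C_i\cap X=\{x_i\}$. Define vertex covers by $D_1=C_1$ and
$D_i=D_{i-1}\vee C_i$ for $2\le i\le m$.

Let $i\ge2$. Since $D_{i-1}\subseteq C_1\cup\dots\cup C_{i-1}$, we have
$D_{i-1}\cap X\subseteq\{x_1,\dots,x_{i-1}\}$. So $D_{i-1}$ and $C_i$ share no
vertex of $X\cap V_1$, and neither contains a vertex of $X\cap V_2$. The vertex
cover $D_{i-1}\wedge C_i$ therefore avoids $X$, which forces
$|D_{i-1}\wedge C_i|>k\ge|C_i|$. By \eqref{eq:modular}, we get
$|D_i|<|D_{i-1}|$. Hence
\[
\mu(G)\le|D_m|\le|D_1|-(m-1)\le k-m+1,
\]
that is, $m\le\ell+1$.
\end{proof}

\subsection{A Search Tree Algorithm}\label{sec:algo}

If $\ell<0$, then $\cC(G,k)$ is empty and $X=\emptyset$ is a solution. If
$k>|V|$, then we may lower $k$ to $|V|$ without changing $\cC(G,k)$. Thus we
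assume that $\mu(G)\le k\le|V|$.

\begin{theorem}\label{thm:algo}
\bvci can be solved in $(k+1)^{2\ell+2}\,|V|^{O(1)}$ time.
\end{theorem}

\begin{proof}
Let $d=\min\{t,2\ell+2\}$. Starting from $X=\emptyset$, apply
Proposition~\ref{prop:test} to the current set $X$. If $X$ is a hitting set of
$\cC(G,k)$, output it and stop. Otherwise, we obtain $C\in\cC(G,k)$ avoiding $X$,
and if $|X|<d$, we recurse on $X\cup\{v\}$ for every $v\in C\cap B$. The search
tree has at most $1+k+\dots+k^d\le(k+1)^d$ nodes, and any output is a solution.

Suppose that a solution exists. Then there is a minimal one, $X^*$, and
$|X^*|\le d$ by Theorem~\ref{thm:bound}. Whenever the current set $X$ is
contained in $X^*$ and is not a hitting set, we have $|X|<d$, and $C$ contains a
vertex of $X^*\setminus X$. Thus some branch stays inside $X^*$ until a hitting
set is found.
\end{proof}

Since $\ell\le k\le|V|$, Theorem~\ref{thm:main}(c) follows.

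\begin{corollary}
\bvci can be solved in $|V|^{O(\ell+1)}$ time, and also in
$(k+1)^{2k+2}\,|V|^{O(1)}$ time.
\end{corollary}

\subsection{W[1]-Hardness}\label{sec:w1}

We use graphs in which the cost of avoiding a set can be read off directly.

\begin{lemma}\label{lem:cost}
Let $B$ be an independent set of a graph $G=(V,E)$ such that each $v\in B$ has a
neighbor $\hat v$ of degree one. Suppose that deleting $v$ and $\hat v$ for all
$v\in B$ leaves a graph whose components are cliques, and call these components
\emph{cells}. For $X\subseteq B$, let $c(X)$ be the number of cells contained in
$N_G(X)$. Then a smallest vertex cover avoiding $X$ has size $\mu(G)+c(X)$.
\end{lemma}

\begin{proof}
The cells and the pairs $\{v,\hat v\}$ partition $V$ into cliques, say $r$ of
them. An independent set containing $X$ has at most one vertex in each of these
cliques and none in $N_G(X)$, so its size is at most $r-c(X)$. This size is
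attained by taking $X$, the vertices $\hat v$ for $v\in B\setminus X$, and one
vertex outside $N_G(X)$ from each cell that has one. Passing to complements, a
smallest vertex cover avoiding $X$ has size $|V|-r+c(X)$. The case $X=\emptyset$
shows that $|V|-r=\mu(G)$.
\end{proof}

The following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:w1}
\bvci is \W{1}-hard when parameterized by $\ell$.
\end{theorem}

\begin{proof}
Let a graph $H=(U,F)$ and an integer $p\ge1$ form an instance of \textsc{Clique}.
Let $B$ consist of two copies $u^1$ and $u^2$ of each $u\in U$. For every ordered
pair $(u,v)$ with $u=v$ or $\{u,v\}\in F$, connect $u^1$ to $v^2$ by a path with
three edges and two new inner vertices. When $u=v$, add a second such path.
Finally, attach a pendant vertex to each vertex of $B$. The resulting graph $G$
is bipartite, because every added path has odd length and joins a first copy to a
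second copy. Put
\[
t=2p,\qquad k=\mu(G)+p^2+p-1.
\]
The construction takes polynomial time, and $\ell=p^2+p-1$ depends only on $p$.

Lemma~\ref{lem:cost} applies, the cells being the middle edges of the paths.
Hence $X\subseteq B$ is a hitting set of $\cC(G,k)$ if and only if
$c(X)\ge p^2+p$. Write $X=\{u^1\mid u\in S\}\cup\{v^2\mid v\in T\}$ with
$S,T\subseteq U$. A cell lies in $N_G(X)$ exactly when both ends of its path lie
in $X$, and so
\[
c(X)=|S\cap T|+\bigl|\{(u,v)\in S\times T\mid u=v\text{ or }\{u,v\}\in F\}\bigr|.
\]
Suppose that $|X|=|S|+|T|\le 2p$. The first term is at most $p$, with equality if
and only if $S=T$ and $|S|=p$. The second term is at most $|S||T|\le p^2$, and
when $S=T$ has size $p$, it equals $p^2$ if and only if $S$ is a clique.
Therefore $X$ is a solution if and only if $S=T$ is a clique of size $p$ in $H$.
\end{proof}

\appendix

\section{A Linear-Size Reduction from Dominating Set}\label{sec:linear}

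This appendix is not needed for Theorem~\ref{thm:main}. The construction below is
the one in~\cite[Section~3]{IKKKO26}; we only observe that its correctness is the
case of Lemma~\ref{lem:cost} in which every cell is a single vertex. A set $X$ of
vertices of a graph $H=(U,F)$ is \emph{dominating} if $N_H[X]=U$.

\begin{proposition}
Given a graph $H=(U,F)$ with $U\neq\emptyset$, one can construct in polynomial
time a bipartite graph $G$ with $3|U|$ vertices and $2|U|+2|F|$ edges such that
$U\subseteq V(G)$, and a set $X\subseteq U$ is dominating in $H$ if and only if
it is a hitting set of $\cC(G,2|U|-1)$.
\end{proposition}

\begin{proof}
Start from the independent set $B=U$. For each $u\in U$, add a pendant vertex
$\hat u$ adjacent to $u$ and a vertex $u'$ adjacent to all of $N_H[\{u\}]$. The
edges $\{u,\hat u\}$ are disjoint and $U$ is a vertex cover, so $\mu(G)=|U|$. The
cells are the vertices $u'$, and $c(X)=|N_H[X]|$. By Lemma~\ref{lem:cost}, a
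smallest vertex cover avoiding $X$ has size $|U|+|N_H[X]|$, which exceeds
$2|U|-1$ exactly when $X$ is dominating.
\end{proof}

Solutions are preserved and the number of vertices is only tripled. Hence the
approximation lower bound of $(1-o(1))\ln|V|$, which Ito et al.\ derive from this
reduction and~\cite{DS14}, carries over unchanged.

\end{document}
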